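\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stable Spiraling Vortices in Navier-Stokes Systems with a Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two planar flows with total circulation $\alpha$ and total divergence $\beta$: the incompressible Navier-Stokes equations with a point source, and the extended Navier-Stokes system of Grubb and Solonnikov. Both have an explicit radial self-similar vortex, the natural counterpart of the Oseen vortex. We show that for large $\beta$, and a wide range of large $\alpha$, both have an attractor of a different kind. It is a nearly Gaussian vortex that has been expelled from the source and travels along a logarithmic spiral. In self-similar coordinates it is an asymptotically stable limit cycle, so an open set of solutions has no self-similar limit. The same construction gives a circle of distinct stable solutions with the same Dirac initial data. Thus both the Gallay-Wayne convergence theorem and the Gallagher-Gallay uniqueness theorem fail in the presence of a strong source.
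\end{abstract}

\section{Introduction}

Two theorems govern the long time behavior of planar viscous vorticity. Gallay and Wayne~\cite{GW05} proved that every integrable vorticity approaches the Oseen vortex with the same circulation. They also proved that the Oseen vortex is the only solution issuing from a Dirac mass, and Gallagher and Gallay~\cite{GG05} extended uniqueness to all finite measures. Neither result needs a smallness assumption.

Gie, Henderson, Iyer, Kavlie and Whitehead~\cite{GHIKW} asked how much of this survives when the velocity is allowed a nonzero divergence. They worked with the extended Navier-Stokes system~\cite{GS91,LLP07}, in which the divergence solves the heat equation, and recovered the Gallay-Wayne theorem when the total divergence $\beta$ vanishes. For $\beta\ne0$ they found a radial self-similar vortex and proved its local stability when $|\beta|(1+|\alpha|)$ is small. They left open what happens for large $\beta$ or large perturbations, and whether non-radial states exist.

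We show that a strong source produces a stable non-radial state, and that this state is not stationary in self-similar coordinates. This is not peculiar to the extended system. The same proof applies to the incompressible Navier-Stokes equations with a point source.

The mechanism is as follows. A point vortex carried by a source of strength $\beta$ lies at distance $\sqrt{\beta t/\pi}$ from it, while its viscous core has radius of order $\sqrt t$. For large $\beta$ the core therefore stays away from the source. However, the strain it feels is not small. In self-similar coordinates this strain exactly cancels the confinement along the circle on which the vortex sits, and so a weak vortex is smeared into a ring. A strong vortex averages the strain by its own rotation and survives. Its core is slightly elliptical and tilted, and the tilt makes it drift sideways in the source flow.

The response of a strong viscous vortex to strain was computed by Ting and Tung~\cite{TT65} and by Moffatt, Kida and Ohkitani~\cite{MKO94}. The closest rigorous works concern asymmetric Burgers vortices~\cite{GW07,Ma09} and vortices in an external flow~\cite{Ga11,DG25}. We borrow from them the expansion in powers of $1/\alpha$ and the skew-symmetry of the linearized Euler operator, and from~\cite{Ga11} the idea of adapting a weight to the streamlines. The strain in our problem has asymmetry parameter exactly $1$, the endpoint excluded in~\cite{GW07,Ma09}. Unlike in~\cite{Ga11,DG25}, it is of the same size as the diffusion and acts for infinite time. The main new step is a coercivity estimate showing that vorticity which leaks out along the ring is recaptured at a rate independent of $\alpha$ and $\beta$. We combine it with a compactness argument of the type used for large drifts in~\cite{BHN05,Ma11}.

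Solutions that are scale invariant up to a rotation appear in~\cite{GuW15} for steady planar flows, and in~\cite{BT17} for three dimensional data with that symmetry. In our case the data are radial and the rotation arises spontaneously. For numerical evidence of non-uniqueness of planar self-similar flows without a source, see~\cite{AGKR}.

\subsection*{Plan of this paper}
Section~\ref{sResults} contains the results. We construct the spiraling vortex in section~\ref{sExist} and prove its stability in section~\ref{sStab}. Both arguments rely on an approximate solution and on a uniform linear estimate, whose proofs we postpone to sections~\ref{sApprox} and~\ref{sLinear}. Section~\ref{sWP} collects the facts about well-posedness that we use.

\section{Statement of results}\label{sResults}

Let $K(x)=x^\perp/(2\pi|x|^2)$ and $\nabla^{-1}f=\frac{x}{2\pi|x|^2}*f$. The vorticity solves
\begin{equation}\label{eOmega}
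\partial_t\omega+\nabla\cdot(u\omega)=\Delta\omega\qquad\text{in }\R^2,
\end{equation}
and the velocity is given by one of the two laws
\begin{gather}
u=K*\omega+\frac{\beta x}{2\pi|x|^2},\tag{S}\\
u=K*\omega+\nabla^{-1}d,\qquad\partial_td=\Delta d,\qquad\int d\,dx=\beta.\tag{E}
\end{gather}
Model (E) is the system studied in~\cite{GHIKW}. In model (S), $u$ solves the incompressible Navier-Stokes equations away from the origin, where fluid is injected at rate $\beta$. Requiring~\eqref{eOmega} across the origin means that the injected fluid brings no circulation. In both models $\alpha=\int\omega\,dx$ is conserved. We assume $\beta>0$ and $\alpha\neq0$, and put
\[
R=\sqrt{\beta/\pi},\qquad G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4}.
\]

Let $\xi=x/\sqrt t$ and $\tau=\log t$, and write $\omega=\alpha t^{-1}w$ and $d=\beta t^{-1}(G+D)$. The equations become
\begin{equation}\label{eW}
\partial_\tau w=Aw-\alpha B(w,w)-\beta\nabla\cdot(w\nabla^{-1}D),\qquad\partial_\tau D=\cL D,
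\end{equation}
where $\cL f=\Delta f+\frac12\nabla\cdot(\xi f)$, $B(f,g)=(K*f)\cdot\nabla g$, and
\[
Af=\cL f-\nabla\cdot(vf),\qquad
v=\frac{R^2\xi}{2|\xi|^2}\ \text{ in (S)},\qquad
v=\frac{R^2\xi}{2|\xi|^2}\bigl(1-e^{-|\xi|^2/4}\bigr)\ \text{ in (E)}.
\]
In (S) we always set $D=0$. If $\Psi$ is a radial function with $\nabla\Psi=v$, the radial steady state is a multiple of $e^{\Psi-|\xi|^2/4}$. For large $\beta$ it is a ring of radius close to $R$.

We work in the rotation invariant space
\[
Y=L^2(P\,d\xi),\qquad P=e^{|\xi|^2/3-\Psi},
\]
which embeds in $L^1\cap L^2$ and in the space $L^2(G^{-1}d\xi)$ used in~\cite{GHIKW}. Let $Y_1$ be the completion of $C_c^\infty(\R^2\setminus\{0\})$ in the norm $\norm{\nabla f}_Y+\norm{(1+|\xi|+|v|)f}_Y$. We denote the rotation by the angle $\vartheta$ by $Q_\vartheta$.

\begin{theorem}\label{tExist}
There are absolute constants $\beta_0,N_0,\kappa,C>0$ with the following property, in either model. If
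\begin{equation}\label{eRange}
\beta\ge\beta_0\qquad\text{and}\qquad\beta^{N_0}\le|\alpha|\le e^{\sqrt\beta/2},
\end{equation}
then there exist $w_*\in Y_1$ with $\int w_*=1$ and a real number $\mu\ne0$ such that
\begin{equation}\label{eRot}
w(\xi,\tau)=w_*(Q_{-\mu\tau}\xi),\qquad D=0
\end{equation}
solves~\eqref{eW}. Moreover
\[
\int\bigl(1+|\xi-Re_1|\bigr)\,\bigl|w_*(\xi)-G(\xi-Re_1)\bigr|\,d\xi\le\frac C{|\alpha|},
\qquad
|\alpha\beta\mu-\kappa|\le\frac C{\sqrt\beta}.
\]
\end{theorem}

The constant $\kappa$ is defined in~\eqref{eKappa}. In the original variables, \eqref{eRot} is nearly an Oseen vortex, centered near the point $\sqrt{\beta t/\pi}\;Q_{\mu\log t}\,e_1$. Our second result says that it attracts all nearby solutions.

\begin{theorem}\label{tStab}
There is an absolute constant $\gamma>0$ such that, for $\alpha,\beta$ as in theorem~\ref{tExist}, there are $\varepsilon,C_*>0$ with the following property. Suppose that $\int w_0=1$, $\int D_0=0$ and
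\[
\varepsilon_0:=\norm{w_0-w_*}_Y+\norm{D_0}_Y\le\varepsilon.
\]
Then the solution of~\eqref{eW} with data $(w_0,D_0)$ is global, and for some angle $\vartheta$,
\[
\norm{w(\tau)-w_*\circ Q_{-\mu\tau-\vartheta}}_Y+\norm{D(\tau)}_Y\le C_*\varepsilon_0e^{-\gamma\tau}\qquad\text{for all }\tau\ge0.
\]
\end{theorem}

\begin{corollary}\label{cMain}
Assume~\eqref{eRange}. The following hold in both models.
\begin{enumerate}
\item Among data with the given $\alpha$ and $\beta$, there is a nonempty open set for which $t\,\omega(\sqrt t\,\cdot,t)$ has no limit in $L^1$ as $t\to\infty$. Its limit points form a circle of non-radial profiles.
\item The functions
\[
\omega_\vartheta(x,t)=\frac\alpha t\,w_*\Bigl(Q_{-\mu\log t-\vartheta}\frac x{\sqrt t}\Bigr),\qquad\vartheta\in[0,2\pi),
\]
with $d=\beta t^{-1}G(x/\sqrt t)$ in (E), are distinct solutions for $t>0$. They are bounded in $L^1$, and all have the initial data $\omega=\alpha\delta_0$, $\nabla\cdot u=\beta\delta_0$.
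\end{enumerate}
\end{corollary}

\begin{proof}
The center of mass of $w_*$ is $Re_1+O(1/|\alpha|)\ne0$, so its rotations are distinct. The first claim follows from theorem~\ref{tStab} and $\mu\ne0$. The second follows from theorem~\ref{tExist} and $\int w_*=1$.
\end{proof}

Since~\eqref{eRot} is a nonconstant periodic orbit, no functional can decrease strictly along all non-stationary solutions of~\eqref{eW}. The failure of the entropy method observed in~\cite{GHIKW} is therefore not a technical one.

Our results are not a global classification. We do not estimate the size of the basin, we say nothing outside the range~\eqref{eRange}, and we do not decide whether there are non-radial states with $\mu=0$.

\section{Existence of the spiraling vortex}\label{sExist}

We devote this section to theorem~\ref{tExist}. A reflection changes the signs of $\alpha$ and $\mu$, so we take $\alpha>0$. From now on $R$ is large and $R^{N_0}\le\alpha\le e^R$, which follows from~\eqref{eRange}. Except in sections~\ref{sStab} and~\ref{sWP}, the constants $c,C>0$ and those implicit in $\lesssim$ and $O(\cdot)$ do not depend on $R$ or $\alpha$. Note that any power of $\alpha$ is negligible against $e^{-cR^2}$.

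We read equations in the dual space $Y_1'$. That is, we pair them through $\jap{F,\zeta}=\int F\zeta$ with test functions $\zeta$ such that $\zeta/P\in Y_1$. Polynomials and functions in $C_c^\infty(\R^2)$ are admissible, since in (S) we have $1/P=O(|\xi|^{R^2/2})$ at the origin.

\subsection{Coordinates centered at the vortex}

Let $y=\xi-Re_1$, with polar coordinates $(\rho,\theta)$ and $\jap\rho=(1+\rho^2)^{1/2}$. Except in sections~\ref{sStab} and~\ref{sWP}, $G$ and $\cL$ now refer to the variable $y$. With $\hat v=v-Re_1/2$,
\[
Af=\nabla\cdot(\nabla f+af)=\cL f-\nabla\cdot(\hat vf),\qquad a=\frac\xi2-v=\frac y2-\hat v.
\]
The generator of rotations about the source is $\cR=\xi^\perp\cdot\nabla=\partial_\theta+R\partial_2$, and~\eqref{eRot} is a solution precisely when
\begin{equation}\label{eProfile}
Aw_*+\mu\cR w_*-\alpha B(w_*,w_*)=0.
\end{equation}

Write $\hat v_S$ for the field $\hat v$ of model (S). In the complex notation $z=y_1+iy_2$,
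\begin{equation}\label{eTaylor}
\hat v_S=-\frac{R\bar z}{2(R+\bar z)}=-\frac{\bar z}2+\frac{\bar z^2}{2R}+O\Bigl(\frac{\rho^3}{R^2}\Bigr)\qquad\text{for }\rho\le R/2.
\end{equation}
On this disc the field of model (E) differs from $\hat v_S$ by $O(e^{-cR^2})$ in $C^1$. In both models $\hat v$ tends locally to the strain $v_\infty=\frac12(-y_1,y_2)$.

For the uniform estimates we use a second weight. Let
\[
\sigma(\rho)=\begin{cases}
\min\{\rho/4,\ R/8,\ R(R-\rho)^2/8\},&\rho\le R,\\
\min\{(\rho-R)/4,\ R(\rho-R)^2\},&\rho\ge R,
\end{cases}
\qquad p=\exp\Bigl(2\int_0^\rho\sigma\Bigr).
\]
Then $p\ge1$ and $e^{\rho^2/64}\lesssim p\le e^{\rho^2/4}$, and $p=e^{\rho^2/4}$ for $\rho\le R/2$. The function $\sigma$ vanishes to second order on the circle through the source. Define
\[
\norm f_V^2=\int p\bigl(|\nabla f|^2+(1+\sigma^2)|f|^2\bigr),\qquad
\norm F_{V'}=\sup_\zeta\frac{|\jap{F,\zeta}|}{\norm{\zeta/p}_V},
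\]
where $\zeta$ ranges over test functions, and let $V$ be the space of $f$ with $\norm f_V<\infty$. The norm $\norm f_V$ is uniformly equivalent to $\norm{\nabla\varphi}_{L^2}+\norm{(1+\sigma)\varphi}_{L^2}$, where $\varphi=\sqrt p\,f$. We have $Y_1\subset V$ and $\norm F_{V'}\le\norm{\sqrt p\,F}_{L^2}$. Since $\norm{K*f}_{L^\infty}\lesssim\norm f_{L^1}+\norm f_{L^4}$ and $|\xi|\lesssim R(1+\sigma)$,
\begin{equation}\label{eBasic}
\norm{K*f}_{L^\infty}\lesssim\norm f_V,\qquad
\norm{B(f,g)}_{V'}\lesssim\norm f_V\norm g_V,\qquad
\norm{\cR f}_{V'}\lesssim R\norm f_V.
\end{equation}
H\"older's inequality, with $v\in L^{3/2}_{\rm loc}$ and $\varphi\in L^3$, gives for each $N$
\begin{equation}\label{eTail}
\int\jap\rho^N|f|\lesssim\norm f_V,\qquad
\int_{\rho\ge R/4}\jap\rho^N(1+|v|)|f|\lesssim e^{-cR^2}\norm f_V.
\end{equation}
Finally, as $K$ is odd,
\begin{equation}\label{eMomentum}
\int y\,\bigl(B(f,g)+B(g,f)\bigr)=0.
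\end{equation}

\subsection{Construction of the profile}

We need two ingredients. Let $\cZ$ be the class of smooth functions each of whose derivatives is $O(\jap\rho^NG)$ for some $N$. The first ingredient is an approximate solution.

\begin{lemma}\label{lApprox}
There is a function $w_\infty=-h(\rho)\sin2\theta\in\cZ$, independent of $R$ and $\alpha$, with $h>0$ for $\rho>0$, such that the following holds. There exists $w_a\in C_c^\infty(\{\rho<R/2\})$ with $\int w_a=1$ and
\[
\norm{\alpha(w_a-G)-w_\infty}_V+\norm{\cE}_{V'}\lesssim\frac1R,\qquad
\cE:=\alpha\bigl(Aw_a-\alpha B(w_a,w_a)\bigr).
\]
\end{lemma}

We set
\begin{equation}\label{eKappa}
\kappa=-\pi\int y_1y_2\,w_\infty\,dy=\frac{\pi^2}2\int_0^\infty h(\rho)\rho^3\,d\rho>0.
\end{equation}

The second ingredient is an estimate for operators of the form
\begin{equation}\label{eL}
Lf=Af+\mu\cR f-\alpha B(W,f)-\alpha B(f,\widetilde W),
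\end{equation}
where $\mu\in\R$, and $W\in V$ and $\widetilde W\in Y_1$ are real. We call the pair $(L,e)$, with $e\in Y_1'$, \emph{$\delta$-admissible} if
\[
\norm{\alpha(W-G)-w_\infty}_V,\quad\norm{\alpha(\widetilde W-G)-w_\infty}_V,\quad R|\mu|,\quad\norm{e-\partial_2G}_{V'}
\]
are all at most $\delta$. The vector $e$ accounts for the neutral direction created by rotations.

\begin{proposition}\label{pLinear}
There are absolute constants $\gamma\in(0,1/4)$ and $\delta,C,N_0,R_0>0$ such that the following holds. Let $R\ge R_0$ and $R^{N_0}\le\alpha\le e^R$, let $(L,e)$ be $\delta$-admissible, and let $\Re\lambda\ge-\gamma$. Then
\[
\norm f_V+|s|\le C\,\norm{(L-\lambda)f+se}_{V'}
\]
for all $s\in\C$ and all complex valued $f\in Y_1$ with $\int f=\int y_2f=0$.
\end{proposition}

Taking these for granted, we prove the theorem.

\begin{proof}[Proof of theorem~\ref{tExist}]
We seek $w_*=w_a+g/\alpha$ and $\mu=s/(\alpha R)$, with $\int g=\int y_2g=0$. Given real $(\hat g,\hat s)\in V\times\R$ with $\norm{\hat g}_V+|\hat s|\le\delta/2$, let $L$ be the operator~\eqref{eL} with
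\[
W=w_a+\hat g/\alpha,\qquad\widetilde W=w_a,\qquad\mu=\hat s/(\alpha R),
\]
and let $e=R^{-1}\cR w_a$. Since $R^{-1}\cR G=\partial_2G$, lemma~\ref{lApprox} and~\eqref{eBasic} show that $(L,e)$ is $\delta$-admissible for large $R$. Consider the linear problem
\begin{equation}\label{eScheme}
Lg+se=-\cE.
\end{equation}
A solution with $(g,s)=(\hat g,\hat s)$ is exactly a solution of~\eqref{eProfile}.

By lemma~\ref{lGarding} below, $L\colon Y_1\to Y_1'$ is Fredholm of index zero. Hence so is the map $(g,s)\mapsto Lg+se$ from $\{g\in Y_1:\int g=\int y_2g=0\}\times\R$ to $\{F\in Y_1':\jap{F,1}=0\}$. It is injective by proposition~\ref{pLinear}. Thus~\eqref{eScheme} has a unique solution, and
\[
\norm g_V+|s|\lesssim1/R.
\]
For two inputs $(\hat g_i,\hat s_i)$, with operators $L_i$ and outputs $(g_i,s_i)$,
\[
L_1(g_1-g_2)+(s_1-s_2)e=B(\hat g_1-\hat g_2,g_2)-\frac{\hat s_1-\hat s_2}{\alpha R}\,\cR g_2.
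\]
By~\eqref{eBasic} and proposition~\ref{pLinear}, the map $(\hat g,\hat s)\mapsto(g,s)$ has Lipschitz constant $O(1/R)$ in $V\times\R$. It therefore has a fixed point, which lies in $Y_1\times\R$ because every output does. The resulting profile satisfies
\begin{equation}\label{eClose}
\norm{\alpha(w_*-G)-w_\infty}_V\lesssim1/R,\qquad R|\mu|\lesssim1/\alpha.
\end{equation}
With~\eqref{eTail}, this gives the first estimate of the theorem.

To compute $\mu$, we test~\eqref{eProfile} with $\xi_2=y_2$ and use~\eqref{eMomentum}:
\[
\mu\int\xi_1w_*=\int\Bigl(\hat v_2-\frac{y_2}2\Bigr)w_*.
\]
The integral on the left is $R+O(1/\alpha)$. On the right, $\hat v_2-y_2/2$ is odd in $y_2$, so we may replace $w_*$ by $w_*-G$. By~\eqref{eTaylor},
\[
\hat v_2-\frac{y_2}2=-\frac{y_1y_2}R+O\Bigl(\frac{\jap\rho^3}{R^2}\Bigr)\qquad\text{for }\rho\le R/2.
\]
Using~\eqref{eTail}, \eqref{eClose} and~\eqref{eKappa}, the right side equals $\alpha^{-1}\bigl(\kappa/(\pi R)+O(R^{-2})\bigr)$. Since $\beta=\pi R^2$, we obtain $\alpha\beta\mu=\kappa+O(1/R)$. In particular $\mu\ne0$.
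\end{proof}

\section{Stability of the spiraling vortex}\label{sStab}

In this section $\alpha$ and $\beta$ are fixed, constants may depend on them, and $\cL$ acts in the variable $\xi$. We work in the frame rotating with angular velocity $\mu$. There $z_*=(w_*,0)$ and its rotations are equilibria of~\eqref{eW}. The linearization in $w$ is the operator $L_*$ given by~\eqref{eL} with $W=\widetilde W=w_*$.

\begin{lemma}\label{lSpectrum}
Let $e=R^{-1}\cR w_*$. The map $\vartheta\mapsto w_*\circ Q_\vartheta\in Y$ is differentiable at $0$ with derivative $Re$. On $Y^0=\{f\in Y:\int f=0\}$, the operator $L_*$ has the algebraically simple eigenvalue $0$ with eigenvector $e$, and the rest of its spectrum lies in $\{\Re\lambda<-\gamma\}$.
\end{lemma}

\begin{proof}
The difference quotients $g=(w_*\circ Q_\vartheta-w_*)/\vartheta$ solve
\[
Ag+\mu\cR g-\alpha B(w_*\circ Q_\vartheta,g)-\alpha B(g,w_*)=0.
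\]
Lemma~\ref{lGarding} gives $\norm g_{Y_1}\lesssim\norm g_Y$, uniformly in $\vartheta$. On the other hand,
\[
\norm g_Y^2\le\norm{(1+|\xi|)g}_Y\,\norm{(1+|\xi|)^{-1}g}_Y\lesssim\norm g_{Y_1}\norm{\nabla w_*}_Y.
\]
Hence the quotients are bounded in $Y_1$. As $Y_1$ embeds compactly in $Y$, they converge in $Y$ to $\cR w_*\in Y_1$, and $L_*e=0$.

By lemma~\ref{lGarding}, $L_*$ has compact resolvent. By~\eqref{eClose} and~\eqref{eBasic}, the pair $(L_*,e)$ is $\delta$-admissible for large $R$. Since $\int y_2e=-R^{-1}\int\xi_1w_*\neq0$, every class in $Y^0/\C e$ has a representative with $\int y_2f=0$. An eigenvector of the operator induced on this quotient thus gives a nonzero $f\in Y_1$ with $\int f=\int y_2f=0$ and $(L_*-\lambda)f+se=0$ for some $s$. Proposition~\ref{pLinear} then forces $\Re\lambda<-\gamma$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{tStab}]
Linearize~\eqref{eW} at $z_*$, on perturbations of zero mean. The generator is sectorial with compact resolvent. In (S) it is $L_*$. In (E) it is triangular, with diagonal blocks $L_*$ and $\cL+\mu\cR$. The second block has spectrum in $\{\Re\lambda\le-1/2\}$. Indeed, its eigenfunctions lie in $L^2(G^{-1}d\xi)$, where $\cR$ is skew-symmetric and $\cL\le-1/2$ on functions of zero mean.

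By lemma~\ref{lSpectrum}, there is a bounded functional $\ell$ such that the linearized semigroup satisfies
\[
\norm{S(T)k-\ell(k)(e,0)}\le\tfrac12e^{-\gamma T}\norm k
\]
for some large $T$ and all perturbations $k$. Here the norm is that of $Y\times Y$.

Let $\Phi$ be the time $T$ map of the nonlinear equation in the rotating frame. It is $C^1$ near $z_*$ by lemma~\ref{lWP}, and it commutes with rotations. As $k\to0$,
\[
\Phi(z_*+k)=z_*+S(T)k+o(\norm k),\qquad
z_*\circ Q_{\ell(k)/R}=z_*+\ell(k)(e,0)+o(\norm k).
\]
Consequently, for small $k$,
\[
\norm{\Phi(z_*+k)-z_*\circ Q_{\ell(k)/R}}\le e^{-\gamma T}\norm k.
\]
Rotations are isometries, so we can iterate. We obtain angles $\vartheta_n$ with
\[
\norm{\Phi^n(w_0,D_0)-z_*\circ Q_{\vartheta_n}}\le e^{-\gamma nT}\varepsilon_0,\qquad
|\vartheta_{n+1}-\vartheta_n|\lesssim e^{-\gamma nT}\varepsilon_0.
\]
The angles converge at the same rate, and lemma~\ref{lWP} covers the intermediate times.
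\end{proof}

\section{The approximate solution}\label{sApprox}

We have $K*G=\Omega\,y^\perp$, where $\Omega=(1-e^{-\rho^2/4})/(2\pi\rho^2)$ is positive and $\Omega'<0$ for $\rho>0$. The linearized Euler operator is
\[
\Lambda f=B(G,f)+B(f,G)=\Omega\,\partial_\theta(f+q\psi),\qquad\Delta\psi=f,\qquad q=\frac G{2\Omega}.
\]
The next lemma is essentially known~\cite{GW07,Ma11,Ga11}. We include a proof in the form that we need. A family is \emph{bounded in $\cZ$} if the bound on each derivative is uniform over the family.

\begin{lemma}\label{lLambda}
\begin{enumerate}
\item If $F\in\cZ$ has no angular modes $0,\pm1$, then $\Lambda w=F$ has a solution $w\in\cZ$ without these modes. The map $F\mapsto w$ is linear and preserves boundedness in $\cZ$.
\item Let $f\in H^1\cap L^2(G^{-1}dy)$ and $\Lambda f=i\varpi f$ with $\varpi\in\R$. If $\varpi\ne0$ then $f=0$. If $\varpi=0$ then $f$ is the sum of a radial function and a combination of $\partial_1G$ and $\partial_2G$.
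\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta(y_1\Omega)=\partial_1G=-qy_1\Omega$, the function $\rho\Omega$ is a positive solution of $(\Delta+q)\psi=0$ in the first angular mode. For $\psi=\rho\Omega\,\zeta(\rho)e^{im\theta}$ with $m\ne0$ and $\nabla\psi\in L^2$, integration by parts therefore gives
\begin{equation}\label{eGround}
\int|\nabla\psi|^2-q|\psi|^2=\int\rho^2\Omega^2|\zeta'|^2+(m^2-1)\frac{|\psi|^2}{\rho^2}.
\end{equation}

For the first claim, let $S=\partial_\theta^{-1}F\in\cZ$, where
\begin{equation}\label{eInvTheta}
\partial_\theta^{-1}F=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,F(Q_sy)\,ds.
\end{equation}
We must solve $(\Delta+q)\psi=S/\Omega$. By~\eqref{eGround} and $q\lesssim\rho^{-2}$, the associated form is coercive on functions with $\nabla\psi\in L^2$ and only modes $|m|\ge2$. The Lax-Milgram lemma gives a solution with $\nabla\psi,\psi/\rho\in L^2$. By interior regularity its derivatives are polynomially bounded, and so $w=S/\Omega-q\psi\in\cZ$. All these bounds are linear in $F$.

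For the second claim, the radial part satisfies $\varpi f_0=0$. Each mode $m\ne0$ satisfies
\[
(\Omega-k)f_m+G\psi_m/2=0,\qquad k=\varpi/m.
\]
If $k\le0$, then $-\Delta\psi=q_k\psi$ in this mode, with $q_k=G/(2(\Omega-k))\le q$, and the inequality is strict when $k<0$. By~\eqref{eGround}, $\psi_m=0$ unless $k=0$, $|m|=1$ and $\zeta$ is constant. That case gives the derivatives of $G$.

If $k>0$, define $\rho_k$ by $\Omega(\rho_k)=k$, or $\rho_k=0$ when $k\ge\Omega(0)$. Then $\psi_m(\rho_k)=0$; for $\rho_k>0$ this holds because $f_m$ is continuous there. For $\rho>\rho_k$ we have $\Delta\psi=G\psi/(2(k-\Omega))$ with a positive coefficient, so integration by parts gives $\psi_m=0$ on $(\rho_k,\infty)$. If $\rho_k>0$, then $\psi_m$ and $\psi_m'$ vanish at $\rho_k$, and near that point
\[
|\psi_m''|\le C\bigl(|\psi_m'|+|\psi_m|/|\rho-\rho_k|\bigr).
\]
Gronwall's inequality and uniqueness for the differential equation give $\psi_m\equiv0$.
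\end{proof}

\begin{proof}[Proof of lemma~\ref{lApprox}]
Define $w_\infty$ by
\[
\Lambda w_\infty=-v_\infty\cdot\nabla G=-\tfrac14\rho^2G\cos2\theta.
\]
In the notation of the last proof, $\psi=\psi_2(\rho)\sin2\theta$ solves $-(\Delta+q)\psi=\rho^2G\sin2\theta/(8\Omega)$. It minimizes the corresponding quadratic functional, and replacing $\psi_2$ by $|\psi_2|$ does not increase that functional. Hence $\psi_2\ge0$, and $w_\infty=-h\sin2\theta$ with $h=\rho^2G/(8\Omega)+q\psi_2>0$.

Let $\eta=\eta_0(\rho/R)$ be a smooth cutoff, equal to $1$ for $\rho\le R/4$ and supported in $\rho<R/2$. By~\eqref{eTaylor}, the function $y\cdot\hat v_S=\Re(\bar z\hat v_S)$ has only modes $|m|\ge2$ on this disc. We may therefore define $w_1$ and $w_2$ by
\[
\Lambda w_1=-\eta\,\hat v_S\cdot\nabla G,\qquad
\Lambda w_2=\cL w_\infty-v_\infty\cdot\nabla w_\infty-B(w_\infty,w_\infty).
\]
The second right side is even under $y\mapsto-y$ and odd in $y_2$, so it too has no modes $0,\pm1$. By~\eqref{eTaylor} and lemma~\ref{lLambda}, the family $R(w_1-w_\infty)$ is bounded in $\cZ$.

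Put $\tilde w=G+\alpha^{-1}w_1+\alpha^{-2}w_2$. Since $\cL G=B(G,G)=0$,
\begin{multline*}
\alpha\bigl(\cL\tilde w-\eta\hat v_S\cdot\nabla\tilde w-\alpha B(\tilde w,\tilde w)\bigr)
=-\alpha\bigl(\eta\hat v_S\cdot\nabla G+\Lambda w_1\bigr)\\
+\bigl(\cL w_1-\eta\hat v_S\cdot\nabla w_1-B(w_1,w_1)-\Lambda w_2\bigr)+O(1/\alpha)
\end{multline*}
in $\cZ$. The first bracket on the right vanishes, and the second is $O(1/R)$ in $\cZ$.

Finally let $w_a=\eta\tilde w/\int\eta G$. It has integral $1$ because $w_1$ and $w_2$ have zero angular mean. Since $pG\lesssim1$, bounded families in $\cZ$ are bounded in $V$, and the part of their $V$ norm coming from $\rho\ge R/4$ is $O(e^{-cR^2})$. Also $\hat v_S$ is divergence free on the support of $\eta$. Thus replacing $\tilde w$ by $w_a$, and $\cL-\eta\hat v_S\cdot\nabla$ by $A$, produces errors $O(\alpha^2e^{-cR^2})$. This proves both estimates.
\end{proof}

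\section{The uniform linear estimate}\label{sLinear}

It remains to prove proposition~\ref{pLinear}. For an admissible operator we can write
\begin{equation}\label{eSplit}
Lf=Af-\alpha\Lambda f-B(w_\infty,f)-B(f,w_\infty)+L'f,\qquad\norm{L'f}_{V'}\lesssim\delta\norm f_V,
\end{equation}
by~\eqref{eBasic}. We first show that $-L$ is coercive outside a fixed disc, and then treat that disc by compactness.

\subsection{Coercivity away from the core}

For a real weight $e^{2\Theta}$ and $\varphi=e^\Theta f$, integration by parts gives
\begin{equation}\label{eEnergy}
-\Re\jap{Af,e^{2\Theta}\bar f}=\int|\nabla\varphi|^2+\Bigl(\nabla\Theta\cdot(a-\nabla\Theta)-\tfrac12\nabla\cdot a\Bigr)|\varphi|^2,
\end{equation}
and $\nabla\cdot a=1-\nabla\cdot v\le1$. For the weights used below this holds for $f\in C_c^\infty(\R^2\setminus\{0\})$, and extends to $Y_1$ by density.

The difficulty is that the drift $a$ vanishes, or nearly vanishes, on the whole circle $|\xi|=R$. Only its average over circles around the vortex is confining. We bring in this average through a small non-radial change of the weight.

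\begin{lemma}\label{lCoercive}
There are absolute constants $c_0,C,\rho_0,N_0>0$ such that the following holds for large $R$, small $\delta$, and $R^{N_0}\le\alpha\le e^R$. There is a weight $\tilde p$ with $\norm{\tilde p/p-1}_{W^{1,\infty}}\le1/2$ such that, for every $\delta$-admissible $L$ and every $f\in Y_1$,
\[
-\Re\jap{Lf,\tilde p\bar f}\ge c_0\norm f_V^2-C\norm f_{L^2(\rho\le\rho_0)}^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the averaged drift.} Write $a\cdot y/\rho=\bar a(\rho)+\tilde a$, where $\tilde a$ has zero angular mean. By the divergence theorem,
\[
\bar a=\frac\rho2-\frac{R^2m(\rho)}{2\rho},
\]
where $m(\rho)\in[0,1]$ is the fraction of the source $\nabla\cdot v$ lying in $\{|y|<\rho\}$. In both models $m\le\rho^2e^{-R^2/400}$ for $\rho\le0.9R$. Also $m\le1/2$ for $\rho<R$, since the disc then lies in the half plane $\xi_1>0$. For large $R$ it follows that
\[
\bar a\ge\rho/3\ \text{ on }(0,0.9R],\qquad\bar a\ge R/6\ \text{ on }[0.9R,R),\qquad\bar a\ge(\rho-R)/2\ \text{ on }(R,\infty).
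\]
Thus the potential $U=\sigma(\bar a-\sigma)$ satisfies $U\ge\sigma^2/3$ for $\rho\le R$, and $U\ge\sigma^2$ for $\rho\ge R$.

We claim that for large $R$ and all $g$,
\begin{equation}\label{eOscillator}
\int_{R-1}^\infty\bigl(|g'|^2+U|g|^2\bigr)\rho\,d\rho\ge\frac23\int_{R-1}^\infty|g|^2\rho\,d\rho.
\end{equation}
In the variable $t=\rho-R$, the measure is proportional to $(1+t/R)\,dt$. We have $U\ge R^2t^4/192$ on $(-1,0)$ and $U\ge\min\{t/4,Rt^2\}^2$ on $(0,\infty)$. Suppose~\eqref{eOscillator} fails along a sequence $R\to\infty$. Normalized counterexamples are then tight and locally bounded in $H^1$. A limit $g$ vanishes for $t\le0$ and satisfies
\[
\int_0^\infty|g|^2\,dt=1,\qquad\int_0^\infty\Bigl(|g'|^2+\frac{t^2}{16}|g|^2\Bigr)dt\le\frac23.
\]
But the lowest Dirichlet eigenvalue of $-\partial_t^2+t^2/16$ on the half line is $3/4$. This proves~\eqref{eOscillator}.

On $\rho\ge R-1$ we apply~\eqref{eOscillator} along rays, noting that $2/3>1/2$. On $8\le\rho\le R-1$ we have $\sigma\ge2$, so $U-1/2\gtrsim1+\sigma^2$. Altogether,
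\begin{equation}\label{eRadial}
\int|\nabla\varphi|^2+\bigl(U-\tfrac12\bigr)|\varphi|^2\ge c_1\int\bigl(|\nabla\varphi|^2+(1+\sigma^2)|\varphi|^2\bigr)-C\int_{\rho\le8}|\varphi|^2
\end{equation}
with an absolute $c_1>0$.

\emph{Step 2: the non-radial drift.} For $\rho\ge2R$ we have $|\tilde a|\lesssim R$ and $\sigma\ge\rho/8$. We can thus fix $C_1$ so that $|\sigma\tilde a|\le c_1\sigma^2/4$ for $\rho\ge C_1R$. Let $\eta_1$ be a radial cutoff, equal to $1$ for $\rho\le C_1R$ and to $0$ for $\rho\ge2C_1R$. Define
\[
\chi=\Omega^{-1}\partial_\theta^{-1}(\eta_1\sigma\tilde a),\qquad\tilde p=e^{2\Theta}=(1+2\chi/\alpha)\,p.
\]
Since $|\rho-R|\le|\xi|$, near the source we have $\sigma\lesssim R|\xi|^2$ and $|\sigma'|\lesssim R|\xi|$. This cancels the singularity of $v$ in (S). Hence $\eta_1\sigma\tilde a$ is Lipschitz, with norm bounded by a fixed power of $R$. By~\eqref{eInvTheta}, the same is true of $\chi$. Moreover $|\chi|\lesssim\jap\rho^4$ for $\rho\le R/2$, by~\eqref{eTaylor}.

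We choose $N_0$ so large that all the errors below of the form $R^C/\alpha$ are $O(1/R)$. The function $\tilde p/P$ is bounded and Lipschitz, so $\tilde p\bar f$ is a test function.

Let $\varphi=e^\Theta f$. We have $\nabla\Theta=\sigma y/\rho+O(R^C/\alpha)$, with an error supported in $\rho\le2C_1R$. There $|a|\lesssim R+|v|$, and $\int|v||\varphi|^2\lesssim R^2\norm\varphi_{H^1}^2$. Therefore~\eqref{eEnergy} gives
\[
-\Re\jap{Af,\tilde p\bar f}\ge\int|\nabla\varphi|^2+\bigl(U-\tfrac12+\sigma\tilde a\bigr)|\varphi|^2-\frac CR\norm f_V^2.
\]
The fast rotation contributes
\[
\alpha\Re\jap{\Omega\partial_\theta f,\tilde p\bar f}=-\frac\alpha2\int\Omega\,(\partial_\theta\tilde p)|f|^2=-\int\eta_1\sigma\tilde a\,|\varphi|^2+O(1/R)\norm f_V^2.
\]
When we add the two, the term $\sigma\tilde a$ cancels except for $(1-\eta_1)\sigma\tilde a$, which is absorbed by~\eqref{eRadial}. We obtain
\begin{equation}\label{eLocalPart}
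-\Re\jap{Af-\alpha\Omega\partial_\theta f,\tilde p\bar f}\ge c_2\norm f_V^2-C\norm f_{L^2(\rho\le8)}^2.
\end{equation}

\emph{Step 3: the remaining terms.} The kernel $y\cdot K(y-y')$ is real and antisymmetric in $(y,y')$, so $\Re\int\bar f\,y\cdot(K*f)=0$. Since $B(f,G)=-\frac12G\,y\cdot(K*f)$, this gives
\[
\alpha\Re\jap{B(f,G),\tilde p\bar f}=-\frac\alpha{8\pi}\Re\int(4\pi G\tilde p-1)\,\bar f\,y\cdot(K*f).
\]
The factor $4\pi G\tilde p-1$ equals $2\chi/\alpha$ for $\rho\le R/2$, and is bounded elsewhere. By~\eqref{eBasic} and~\eqref{eTail}, this term is at most
\[
C\norm f_V\int\jap\rho^5|f|+C\alpha e^{-cR^2}\norm f_V^2
\]
in absolute value. Next, $\tilde p|\nabla w_\infty|\lesssim\jap\rho^N$ for some $N\ge5$. Also $|K*w_\infty|\lesssim\jap\rho^{-2}$, because $w_\infty$ has zero mean, and $|\nabla\Theta|\lesssim\jap\rho$. Hence
\[
|\jap{B(f,w_\infty),\tilde p\bar f}|\lesssim\norm f_V\int\jap\rho^N|f|,\qquad
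|\Re\jap{B(w_\infty,f),\tilde p\bar f}|\lesssim\int\frac{|\varphi|^2}{\jap\rho}.
\]
For every $\epsilon>0$ there are $C_\epsilon$ and $\rho_\epsilon$, independent of $R$, with
\[
\Bigl(\int\jap\rho^N|f|\Bigr)^2+\int\frac{|\varphi|^2}{\jap\rho}\le\epsilon\norm f_V^2+C_\epsilon\norm f_{L^2(\rho\le\rho_\epsilon)}^2.
\]
The term $L'$ in~\eqref{eSplit} contributes $O(\delta)\norm f_V^2$. Combining these bounds with~\eqref{eLocalPart} proves the lemma.
\end{proof}

\subsection{Compactness in the core}

\begin{proof}[Proof of proposition~\ref{pLinear}]
Take $N_0$ and $c_0$ from lemma~\ref{lCoercive}, and let $\gamma=\min\{c_0/4,1/8\}$. If the proposition fails, there are $R_n\to\infty$, $\alpha_n\in[R_n^{N_0},e^{R_n}]$, $\delta_n\to0$, $\delta_n$-admissible pairs $(L_n,e_n)$, numbers $\lambda_n$ with $\Re\lambda_n\ge-\gamma$, and pairs $(f_n,s_n)$ satisfying the two constraints, such that
\begin{equation}\label{eContra}
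\norm{f_n}_V+|s_n|=1,\qquad\norm{(L_n-\lambda_n)f_n+s_ne_n}_{V'}\to0.
\end{equation}

We first test~\eqref{eContra} with $y_1$ and $y_2$. By~\eqref{eMomentum}, the terms of~\eqref{eSplit} containing $\Lambda$ or $w_\infty$ drop out. By~\eqref{eTaylor} and~\eqref{eTail},
\[
\jap{Af_n,y}=\int\Bigl(\hat v-\frac y2\Bigr)f_n=\Bigl(-\int y_1f_n,\ 0\Bigr)+o(1).
\]
Also $\jap{e_n,y}\to(0,-1)$ and $\int y_2f_n=0$. Hence $(1+\lambda_n)\int y_1f_n\to0$ and $s_n\to0$. It follows that $\int y_1f_n\to0$ and $\norm{f_n}_V\to1$.

Next we test with $\tilde p\bar f_n$. Lemma~\ref{lCoercive} gives
\[
c_0\norm{f_n}_V^2+\Re\lambda_n\int\tilde p|f_n|^2\le C\norm{f_n}_{L^2(\rho\le\rho_0)}^2+o(1).
\]
By the choice of $\gamma$, the norm on the right is bounded below. The same inequality then shows that $\Re\lambda_n$ is bounded.

Along a subsequence, $f_n\to f$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Since $p\gtrsim e^{\rho^2/64}$, the convergence also holds in $L^1$ with any polynomial weight. Thus
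\[
f\ne0,\qquad f\in H^1\cap L^2(G^{-1}dy),\qquad\int f=0,\qquad\int yf=0.
\]

For fixed $\zeta\in C_c^\infty$, \eqref{eSplit} and~\eqref{eContra} give
\begin{equation}\label{eWeak}
\alpha_n\jap{\Lambda f_n,\zeta}+\lambda_n\jap{f_n,\zeta}\to\jap{\cL f-v_\infty\cdot\nabla f-B(w_\infty,f)-B(f,w_\infty),\zeta}.
\end{equation}
Choosing $\zeta$ with $\jap{f,\zeta}\ne0$ shows that $\lambda_n/\alpha_n$ is bounded. Along a further subsequence it converges to an imaginary number $-i\varpi$, and then $\Lambda f=i\varpi f$. By lemma~\ref{lLambda}, $\varpi=0$ and $f$ is radial up to derivatives of $G$. As its first moments vanish, $f$ is radial.

Now take $\zeta$ radial in~\eqref{eWeak}. Then $\jap{\Lambda f_n,\zeta}=0$. Since $f$ is radial, the three transport terms on the right have zero angular mean. Therefore $\lambda_n$ converges to some $\lambda$ with $\Re\lambda\ge-\gamma$, and $\cL f=\lambda f$. The eigenvalues of $\cL$ in $L^2(G^{-1}dy)$ are $0,-\frac12,-1,\dots$, and the kernel is spanned by $G$. Since $f\ne0$ has zero mean, $\lambda\le-1/2$. This is a contradiction.
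\end{proof}

\section{Remarks on well-posedness}\label{sWP}

We close with the two standard facts used above. Here constants may depend on $\alpha$ and $\beta$. The embedding $Y_1\subset Y$ is compact, because the factor $1+|\xi|+|v|$ controls both infinity and, in (S), the origin.

\begin{lemma}\label{lGarding}
Every operator $L$ of the form~\eqref{eL} is bounded from $Y_1$ to $Y_1'$ and satisfies
\[
-\Re\jap{Lf,P\bar f}\ge c\norm f_{Y_1}^2-C\norm f_Y^2.
\]
The constants depend on $W$ and $\widetilde W$ only through $\norm{K*W}_{L^\infty}$ and $\norm{\widetilde W}_Y$. In particular, $L\colon Y_1\to Y_1'$ is Fredholm of index zero, and $L$ generates an analytic semigroup on $Y$ and has compact resolvent.
\end{lemma}

\begin{proof}
Apply~\eqref{eEnergy} with $e^{2\Theta}=P$, so that $\nabla\Theta=\xi/3-v/2$. Then
\[
\nabla\Theta\cdot(a-\nabla\Theta)=\frac{|\xi|^2}{18}+\frac{|v|^2}4-\frac{\xi\cdot v}4,\qquad0\le\xi\cdot v\le\frac{R^2}2.
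\]
This proves the inequality for $A$. The operator $\cR$ is bounded from $Y_1$ to $Y_1'$ and is skew-symmetric in $Y$. For any vector field $b$,
\begin{equation}\label{eLower}
\begin{gathered}
\norm{\nabla\cdot(bg)}_{Y_1'}\lesssim\norm b_{L^\infty}\norm g_Y,\\
\norm{K*f}_{L^\infty}+\norm{\nabla^{-1}f}_{L^\infty}\lesssim\norm f_Y^{1/2}\norm f_{Y_1}^{1/2}.
\end{gathered}
\end{equation}
The remaining terms of $L$ are therefore of lower order, and Young's inequality absorbs them.
\end{proof}

In model (E) the field $v$ is bounded, so the lemma also applies to $\cL+\mu\cR$. By~\eqref{eLower}, it applies as well to the triangular system of section~\ref{sStab}.

\begin{lemma}\label{lWP}
Let $X_T=C([0,T];Y)\cap L^2(0,T;Y_1)$, and suppose that~\eqref{eW}, in a fixed or rotating frame, has a solution with components in $X_T$. Then all data near its initial value generate a unique solution in $X_T$, which depends smoothly on the data. The integrals of $w$ and $D$ are conserved.
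\end{lemma}

\begin{proof}
By~\eqref{eLower}, the quadratic terms of~\eqref{eW} are bounded bilinear maps from $X_T\times X_T$ to $L^2(0,T;Y_1')$. The proof of lemma~\ref{lGarding} applies to the linearization at a solution in $X_T$, with a constant $C(\tau)$ that is integrable in time. The Galerkin method and Gronwall's inequality then show that the linearized Cauchy problem is uniquely solvable in $X_T$, for data in $Y$ and forcing in $L^2(0,T;Y_1')$. The implicit function theorem gives existence and smooth dependence. The same energy estimate, applied to the difference of two solutions, gives uniqueness. Testing with $\zeta=1$ gives the conservation laws.
\end{proof}

\end{document}
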